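\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
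\newcommand{\tH}{\widetilde{H}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\gs}{\Phi_{\mathrm{gs}}}
\newcommand{\Qinf}{Q^{\mathrm{inf}}}
\newcommand{\Qsup}{Q^{\mathrm{sup}}}
\newcommand{\ul}{{\underline{\ell}}}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arc}{arc}

\title{Asymptotic Completeness and Multiphoton Ionization\\
in a Model of the Photoelectric Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the model of Bach, Klopp, and Zenk, in which an atom with one
bound state and an ionization continuum interacts with a massless quantized
field. For a short-range interaction with small coupling constant $g$, and
without infrared cutoff, we prove asymptotic completeness at all energies.
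It follows that the charge transported to infinity exists as a limit, for
every initial state.

For an incident photon cloud we show that Einstein's formula holds with the
optimal error $\cO(g^4)$, uniformly in the time at which the cloud is
prepared. More generally, the charge carried by electrons whose energy cannot
be supplied by fewer than $n$ incoming photons is
$g^{2n}q_n+\cO(g^{2n+2})$, with an explicit coefficient $q_n$.
\end{abstract}

\section{Introduction}\label{sec-I}

According to Einstein \cite{E}, light of frequency $\nu$ releases electrons
of kinetic energy at most
\begin{equation}\label{einstein}
h\nu-\Delta E ,
\end{equation}
where $\Delta E$ is the binding energy. This law presupposes that an electron
absorbs only one quantum. Formal perturbation theory, going back to
G\"oppert-Mayer's work on two-quantum transitions \cite{GM}, predicts that
energies up to
\begin{equation}\label{einstein-n}
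n\,h\nu-\Delta E
\end{equation}
occur as well, with a probability of order $g^{2n}$ in the coupling constant.

Bach, Klopp, and Zenk \cite{BKZ} derived \eqref{einstein} for a model atom
coupled to a quantized field. They defined a lower and an upper value,
$\Qinf\le\Qsup$, of the charge that a photon cloud sends to infinity, and
they proved that both equal $g^2q_1+\cO(g^{3-1/K})$, where $K$ is the degree
of differentiability of the coupling function. They left open whether
$\Qinf=\Qsup$, and they asked whether methods for asymptotic completeness
would lead to a better estimate. The later papers \cite{Z,GZ} treat more
realistic atoms, again to leading order. Here we obtain the following results
for the model of \cite{BKZ}.
\begin{itemize}
\item The error in the formula of \cite{BKZ} is $\cO(g^4)$, for every
preparation time of the cloud. The exponent $4$ cannot be increased.
\item The model is asymptotically complete on the whole Hilbert space. Every
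state is the sum of a part in which the atom relaxes to its ground state and
a part in which the electron becomes free. The photons are massless, and the
ionization threshold is not excluded. In particular, $\Qinf=\Qsup$ for all
states.
\item The $n$-photon law \eqref{einstein-n} holds for every $n$, with the
coefficient given by $n$-th order perturbation theory and an error that is
smaller by a factor $g^2$.
\end{itemize}
All limits $t\to\infty$ are taken at fixed $g$. The last two results require
a somewhat stronger spatial localization of the coupling than the first.

The model is described in Sect.~\ref{subsec-model}. In
Sect.~\ref{subsec-results} we state the theorems and compare them with
earlier work. Sects.~\ref{sec-II} and \ref{sec-III} contain their proofs, up
to the estimates collected in Sect.~\ref{sec-IV}. Appendix~\ref{sec-A}
concerns the ground state, and Appendix~\ref{sec-B} gives an example in which
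$q_n\neq0$.

\subsection{Mathematical Model}\label{subsec-model}

\subsubsection{The Atom and the Photons}
The electron space and the electron Hamiltonian are
\[
\cH_{el}=L^2(\RR^3)\oplus\CC,\qquad H_{el}=-\Delta\oplus e_0,\qquad e_0<0 .
\]
The bound state is $\vphi_0=0\oplus1$, and $P_c$ is the projection onto
$L^2(\RR^3)$. Let $\cF$ be the bosonic Fock space over $L^2(\RR^3)$, with
vacuum $\Om$, number operator $\cN$, and field energy
$H_f=\int\om(k)a^*(k)a(k)\,d^3k$, where $\om(k)=|k|$. On
$\cH=\cH_{el}\otimes\cF$ we consider
\begin{equation}
H_g=H_0+gW,\qquad H_0=H_{el}+H_f,\qquad
W=\int\big\{G(k)\otimes a^*(k)+G(k)^*\otimes a(k)\big\}\,d^3k ,
\end{equation}
where $G(k)$ is a bounded operator on $\cH_{el}$. Trivial tensor factors are
omitted. We write $\la\Om|:\cH\to\cH_{el}$ for the partial scalar product
with $\Om$, and $P_\Om$ for the projection onto $\cH_{el}\otimes\Om$.

\subsubsection{Hypotheses on the Coupling}
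Fix $0<\alpha\le1$ and $\gamma>1$. We call a strongly measurable function
$\sG$ on $\RR^3\setminus\{0\}$ with values in a Banach space \emph{regular}
if it is twice continuously differentiable in the radial variable $r=|k|$ and
\begin{equation}\label{regular}
J(\sG):=\max_{m=0,1,2}\Big\{
\sup_{0<|k|\le1}|k|^{m+(1-\alpha)/2}\,\|\partial_r^m\sG(k)\|
+\int_{|k|\ge1}\|\partial_r^m\sG(k)\|^2\,d^3k\Big\}<\infty .
\end{equation}
Let $w:=(1+x^2)^{\gamma/2}\oplus1$. Let $\fB_1$ and $\fB_2$ be the Banach
spaces of bounded operators $X$ on $\cH_{el}$ for which the norm $\|Xw\|$,
respectively $\|wXw\|$, is finite.

\begin{hypothesis}\label{H1}
$G$ is regular as a function with values in $\fB_1$.
\end{hypothesis}
\begin{hypothesis}\label{H2}
$G$ is regular as a function with values in $\fB_2$.
\end{hypothesis}

Hypothesis~\ref{H2} implies Hypothesis~\ref{H1}. Both admit an infrared
singularity $|k|^{(\alpha-1)/2}$, whereas \cite{BKZ} assumes that $G$ is
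$C^2$ at $k=0$, that $\gamma>3/2$, and that $\la\vphi_0|G(k)\vphi_0\ra=0$.
On the other hand, we put the weight $w$ also on the derivatives of $G$. This
is not part of the hypothesis stated in \cite{BKZ}, although it is used,
locally in $k$, in the proof of Lemma~III.3 there. Hypothesis~\ref{H2} is a
further restriction. For multiplication operators it asks for a decay like
$|x|^{-2\gamma}$. It holds, for instance, for the dipole coupling with
spatial cutoff described in \cite{BKZ}.

\subsubsection{The Ground State}
Under Hypothesis~\ref{H1} we have $\int(1+\om^{-2})\|G\|^2d^3k<\infty$.
Therefore $H_g$ is selfadjoint on $\dom H_0$ and, for small $g$,
$E_0:=\inf\sigma(H_g)$ is a simple eigenvalue \cite{BFS}. We denote by $\gs$
the normalized eigenvector whose scalar product with
$\Phi_0:=\vphi_0\otimes\Om$ is positive. The properties of $\gs$ that we use
are proved in Appendix~\ref{sec-A}. We abbreviate
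\[
\tH_g:=H_g-E_0,\qquad \tH_0:=H_0-E_0,\qquad \tH_{el}:=H_{el}-E_0,\qquad
\hH:=(-\Delta-E_0)\oplus0 .
\]
From now on $0<g\le g_0$, where $g_0\le1$ is sufficiently small and depends
only on $e_0$, $\alpha$, $\gamma$, and $G$. Constants $C,c>0$ do not depend
on $g$.

\subsection{Main Results and Discussion}\label{subsec-results}

\subsubsection{Transported Charge and Photon Clouds}
For $R>0$ and a measurable set $\cT\subseteq\RR^3$ of electron momenta, let
$F_R:=\one_{\{|x|\ge R\}}\oplus0$ and $T_\cT:=\one_{\{p\in\cT\}}\oplus0$.
Following \cite{BKZ}, we set
\[
\Qinf_\cT(\Psi):=\liminf_{R\to\infty}\,\liminf_{t\to\infty}
\|T_\cT F_Re^{-itH_g}\Psi\|^2 ,
\]
and we define $\Qsup_\cT(\Psi)$ in the same way with upper limits.

Fix $f_1,\dots,f_N\in C_0^\infty(\RR^3\setminus\{0\})$. For
$I\subseteq\{1,\dots,N\}$, with complement $I^c$, let
\begin{equation}
A_I(t):=\prod_{j\in I}a^*(e^{-it\om}f_j),\qquad A_I:=A_I(0),\qquad
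V_j(t):=\int e^{-it\om(k)}f_j(k)\,G(k)^*\,d^3k .
\end{equation}
The index $I$ is dropped if $I=\{1,\dots,N\}$. The initial states studied in
\cite{BKZ} are
\begin{equation}
\Psi_\tau:=e^{-i\tau\tH_g}A(-\tau)\gs\quad(0\le\tau<\infty),\qquad
\Psi_\infty:=\lim_{\tau\to\infty}\Psi_\tau .
\end{equation}
They describe a cloud of $N$ photons added to the ground state at time
$-\tau$. For $|I|=n\ge1$, the perturbative amplitude for ionization by the
photons in $I$ is
\begin{equation}\label{theta}
\theta_I^\tau:=\sum_{(j_1,\dots,j_n)}\ \int\limits_{-\tau<t_1<\dots<t_n}
\!\!\!P_c\,e^{it_n\hH}V_{j_n}(t_n)\,e^{-i(t_n-t_{n-1})\hH}\cdots
e^{-i(t_2-t_1)\hH}V_{j_1}(t_1)\vphi_0\;d^nt ,
\end{equation}
where the sum runs over all orderings of $I$. The integral converges in norm,
by \eqref{Vdecay} below. We put
\begin{equation}\label{qn}
\Theta_n^\tau:=\sum_{|I|=n}\theta_I^\tau\otimes A_{I^c}\Om,\qquad
q_n^\tau(\cT):=\|T_\cT\Theta_n^\tau\|^2 .
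\end{equation}
These coefficients depend on $g$ only through the binding energy $|E_0|$, and
they are bounded uniformly in $g$.

\subsubsection{The Photoelectric Effect with Optimal Error}

\begin{theorem}\label{thm-1}
Assume Hypothesis~\ref{H1}. There is a constant $C$, depending on
$f_1,\dots,f_N$, such that for all $0\le\tau\le\infty$ and all measurable
$\cT\subseteq\RR^3$,
\begin{equation}
g^2q_1^\tau(\cT)-Cg^4\ \le\ \Qinf_\cT(\Psi_\tau)\ \le\ \Qsup_\cT(\Psi_\tau)
\ \le\ g^2q_1^\tau(\cT)+Cg^4 .
\end{equation}
\end{theorem}

Suppose that the cloud has $n_j$ photons in the orbital $\phi_j$, where
$\phi_1,\dots,\phi_m$ are orthonormal. Let $\hat\rho(\cdot,k)$ be the Fourier
transform of $P_cG(k)^*\vphi_0$. Then \eqref{qn} reads
\[
q_1^\tau(\cT)=n_1!\cdots n_m!\,\sum_{j=1}^mn_j\int_\cT\Big|
\int_{-\tau}^\infty\!dt\int e^{it(p^2-E_0-\om(k))}\hat\rho(p,k)\phi_j(k)\,d^3k
\Big|^2d^3p .
\]
For $\tau=\infty$ the time integral gives $2\pi\delta(p^2-E_0-\om(k))$, which
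expresses \eqref{einstein}. The values $q_1^\infty$ and $q_1^0$ are the
coefficients in \cite[Thm.~I.1]{BKZ}. That theorem has the error
$\cO(g^{3-1/K})$ and excludes the range $g^{1-1/K}\le\tau\le g^{-1/K}$.

\subsubsection{Asymptotic Completeness}
Let $\cD\subset\cH$ and $\cD_f\subset\cF$ consist of the vectors that lie in
$\dom\lambda^{\cN}$ for every $\lambda\ge1$. We define a bilinear map
$\vee:\cD_f\times\cD\to\cD$ by
\[
\big(a^*(h_1)\cdots a^*(h_n)\Om\big)\vee\chi:=a^*(h_1)\cdots a^*(h_n)\chi .
\]
This is the usual scattering identification \cite{HS,DG}, that is, the second
quantization of $h\oplus h'\mapsto h+h'$. The latter map has norm $\sqrt2$,
so
\begin{equation}\label{vee}
\|\xi\vee\chi\|\le\|2^{\cN/2}\xi\|\,\|2^{\cN/2}\chi\|,\qquad
\lambda^\cN(\xi\vee\chi)=(\lambda^\cN\xi)\vee(\lambda^\cN\chi).
\end{equation}
We write $\xi_t:=e^{-itH_f}\xi$. The wave operators of the ionized and of the
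bound channel are
\begin{equation}\label{waveop}
\Om_c^\pm\psi:=\lim_{t\to\pm\infty}e^{itH_g}e^{-itH_0}\psi
\quad(\psi\in P_c\cH),\qquad
\Om_d^\pm\xi:=\lim_{t\to\pm\infty}e^{it\tH_g}(\xi_t\vee\gs)
\quad(\xi\in\cD_f).
\end{equation}
By Lemma~\ref{lem-wave} they exist and define isometries on $P_c\cH$ and on
$\cF$, with orthogonal ranges. Our main result is the following.

\begin{theorem}\label{thm-2}
Assume Hypothesis~\ref{H2}. Then
\begin{equation}\label{AC}
\cH=\Ran\Om_c^+\oplus\Ran\Om_d^+=\Ran\Om_c^-\oplus\Ran\Om_d^- .
\end{equation}
For every $\Psi\in\cH$ and every measurable $\cT\subseteq\RR^3$, the
transported charge exists as an iterated limit, and
\begin{equation}\label{Q}
Q_\cT(\Psi):=\lim_{R\to\infty}\lim_{t\to\infty}
\|T_\cT F_Re^{-itH_g}\Psi\|^2=\|T_\cT(\Om_c^+)^*\Psi\|^2 .
\end{equation}
\end{theorem}

Thus the scattering operator is unitary, and the spectrum of $H_g$ is purely
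absolutely continuous apart from the eigenvalue $E_0$. Moreover,
\begin{equation}\label{complement}
Q_{\RR^3}(\Psi)=\|\Psi\|^2-\|(\Om_d^+)^*\Psi\|^2 ,
\end{equation}
so an atom that is not ionized returns to its ground state.

\subsubsection{Multiphoton Ionization}
Let $\Lambda_j:=\max\{\om(k):k\in\supp f_j\}$, and label the photons so that
$\Lambda_1\ge\dots\ge\Lambda_N$.

\begin{theorem}\label{thm-3}
Assume Hypothesis~\ref{H2}. Let $1\le n\le N+1$, and suppose that
\begin{equation}\label{threshold}
p^2\ \ge\ \Lambda_1+\dots+\Lambda_{n-1}-|E_0|\qquad\text{for all }p\in\cT .
\end{equation}
If $n=N+1$, then $Q_\cT(\Psi_\infty)=0$. If $n\le N$, then
\begin{equation}\label{nlaw}
\big|Q_\cT(\Psi_\infty)-g^{2n}q_n^\infty(\cT)\big|\le Cg^{2n+2},
\end{equation}
where $C$ depends on $f_1,\dots,f_N$ but not on $\cT$.
\end{theorem}

If no $n-1$ of the photons together can ionize the atom, then
\eqref{nlaw} applies to the total charge, $\cT=\RR^3$. If all photons occupy
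the same normalized orbital, then $\|\Psi_\infty\|^2=N!$ and
\[
\frac{q_n^\infty(\cT)}{\|\Psi_\infty\|^2}
=N(N-1)\cdots(N-n+1)\;\Big\|\frac1{n!}\,T_\cT\theta^\infty_{\{1,\dots,n\}}\Big\|^2 .
\]
This is the expected dependence on the $n$-th power of the intensity. For
each $n$, Appendix~\ref{sec-B} gives an example with
$q_n^\infty(\RR^3)\ge c>0$. The case $n=2$ shows that the error in
Theorem~\ref{thm-1} is optimal.

\subsubsection{Comparison with Earlier Results and Methods}
Zenk \cite{Z} extended the computation of $q_1$ to atoms with several bound
states, with an observation time tied to $g$. Griesemer and Zenk \cite{GZ}
obtained the leading coefficient in the standard model of nonrelativistic
QED, including the Coulomb potential. They take the right side of
\eqref{complement} as the definition of the ionization probability, on the
assumption that relaxation is the only alternative to ionization, and they
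also give a space-time derivation of the same coefficient. These models are
more realistic than ours, and our theorems do not cover excited bound states
or minimal coupling. For the model of \cite{BKZ} we prove that assumption and
go beyond the leading order.

Asymptotic completeness is known for confined systems with massive bosons
\cite{DG}. With an infrared cutoff it is known below the ionization threshold
\cite{FGS1} and for a slow free electron \cite{FGS2}. For massless bosons
without cutoff it was proved for a perturbed harmonic oscillator by Spohn
\cite{S}, and for spin-boson models by Faupin and Sigal \cite{FS} and by
De~Roeck, Griesemer, and Kupiainen \cite{DGK}, building on \cite{DK}. These
systems cannot be ionized. For atoms, the result of \cite{FS} holds below the
ionization threshold and assumes a bound on the photon number that is uniform
in time. We know of no earlier proof of completeness, for a massless field
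without infrared cutoff, in a model that has both a bound and an ionized
channel.

Our proof of Theorem~\ref{thm-2} sums a series in time, as do \cite{S} and
\cite{DK}. From \cite{DK} we take the idea of cutting time into blocks that
interact through an integrable field correlation function. Our infrared
exponent is that of \cite{DGK}. The new ingredient is the comparison dynamics
\eqref{Yn}, in which a bound electron acquires its photon dressing by
evolving in \emph{imaginary} time while the emitted photons evolve in real
time. It leads to a renewal series whose terms can be estimated one by one,
without a cluster expansion or propagation estimates. A dressing that grows
with time also appears in Pizzo's construction of infraparticle states
\cite{P}. The pull-through formula, normal ordering with resummed vacuum
expectation values, and the overlap argument of Appendix~\ref{sec-A} are
standard tools \cite{BFS,BFS2}. Sect.~\ref{sec-III} starts from a reduction
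formula of LSZ type, variants of which are used in \cite{BFP,GZ}.

\section{Renewal Series and Asymptotic Completeness}\label{sec-II}

We fix
\begin{equation}
0<\eps<\min\{\alpha/2,\ \gamma-1\},\qquad \beta:=1+\eps ,
\end{equation}
and begin with a list of estimates that hold under Hypothesis~\ref{H1}. The
function $(1+x^2)^{-\gamma/2}$ lies in $L^{3/\beta}(\RR^3)$, and
$3/\beta>2$. H\"older's inequality and the $L^{q'}\to L^q$ decay of
$e^{it\Delta}$, with $1/q=1/2-\beta/3$, therefore give
\begin{equation}\label{disp}
\|w^{-1}e^{-itH_{el}}P_c\,w^{-1}\|\le C(1+|t|)^{-\beta}.
\end{equation}
Lemma~\ref{lem-corr} yields
\begin{equation}\label{Vdecay}
\|wV_j(t)\|\le C(1+|t|)^{-2}.
\end{equation}
Let $\Phi_t:=e^{-t\tH_g}\Phi_0$ for $t\ge0$. By Theorem~\ref{thm-A}, there is
a number $c_g>0$ such that
\begin{equation}\label{relax}
\gs\in\cD,\qquad \sup_{t\ge0}\|2^\cN\Phi_t\|\le C,\qquad
\lim_{t\to\infty}\|2^\cN(\Phi_t-c_g\gs)\|=0 .
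\end{equation}

\begin{lemma}\label{lem-wave}
Assume Hypothesis~\ref{H1}. Let $\xi\in\cD_f$, $\chi\in\cD$, and
$\psi\in P_c\cH$. Then
\begin{gather}
\lim_{R\to\infty}\sup_t\|F_R(\xi_t\vee\chi)\|=0,\qquad
\lim_{|t|\to\infty}\|(1-F_R)e^{-it\tH_0}\psi\|=0,\label{geom}\\
\lim_{|t|\to\infty}\|e^{-it\tH_0}\psi+\xi_t\vee\chi\|^2
=\|\psi\|^2+\|\xi\|^2\|\chi\|^2.\label{pyth}
\end{gather}
The limits \eqref{waveop} exist and define isometries with orthogonal ranges.
They intertwine $\tH_g$ with $\tH_0$ and with $H_f$, respectively.
\end{lemma}

\begin{proof}
The first limit in \eqref{geom} follows from \eqref{vee}, because
$F_R(\xi_t\vee\chi)=\xi_t\vee F_R\chi$. The second follows from \eqref{disp}
and a density argument. Together they show that the mixed term in
\eqref{pyth} tends to zero.

By \eqref{vee}, it suffices to prove
$\|\xi_t\vee\chi\|\to\|\xi\|\|\chi\|$, and the existence of $\Om_d^\pm\xi$,
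for linear combinations $\xi$ of vectors of the form $A\Om$. The first claim
follows by normal ordering, since $e^{-it\om}f_j\to0$ weakly and hence
$A_I(t)^*\chi\to0$ for $I\ne\emptyset$. The second follows from
\eqref{Vdecay} and
\[
\frac{d}{dt}\,e^{it\tH_g}A(t)\gs
=ig\sum_je^{it\tH_g}V_j(t)A_{\{j\}^c}(t)\gs .
\]
In particular, $\Psi_\infty=\Om_d^-A\Om$ exists. If $\vphi$ is a Schwartz
function, then $\|We^{-itH_0}(\vphi\otimes A\Om)\|$ is integrable in $t$ by
\eqref{disp}, so $\Om_c^\pm$ exists by Cook's argument. Isometry and
orthogonality follow from \eqref{pyth}. The intertwining relations follow
from the definitions.
\end{proof}

We now discretize time. Let $U:=e^{-i\tH_g}$ and $U_0:=e^{-i\tH_0}$. For
$v\in\cH$, define $v_d\in\cF$ by $v=P_cv+\vphi_0\otimes v_d$. On $\cD$ we
compare $U^n$ with
\begin{equation}\label{Yn}
Y_nv:=U_0^nP_cv+(e^{-inH_f}v_d)\vee\Phi_n,\qquad n=0,1,2,\dots
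\end{equation}
Note that $Y_0=1$. The error made in the $\ell$-th step is
\[
B_\ell:=UY_{\ell-1}-Y_\ell .
\]
All these operators map $\cD$ into itself, by \eqref{vee} and
Lemma~\ref{lem-pull}. Telescoping gives
$U^n=Y_n+\sum_{\ell=1}^nU^{n-\ell}B_\ell$. Iterating this identity, we obtain
the \emph{renewal series}
\begin{equation}\label{renewal}
U^n=\sum_{|\ul|\le n}Y_{n-|\ul|}\,B_\ul,\qquad
B_\ul:=B_{\ell_r}\cdots B_{\ell_1}.
\end{equation}
Here $\ul=(\ell_1,\dots,\ell_r)$ runs over the finite sequences of positive
integers, including the empty one, and $|\ul|:=\ell_1+\dots+\ell_r$. The next
theorem, proved in Sect.~\ref{sec-IV}, controls this sum uniformly in $n$.

\begin{theorem}\label{thm-main}
Assume Hypothesis~\ref{H2}. Let $u=\vphi\otimes e^{a^*(f)}\Om$, where
$\|w\vphi\|\le1$, $f\in C_0^\infty(\RR^3\setminus\{0\})$, and $J(f)\le1$.
There is a constant $C_0$, independent of $u$, $g$, $r$, and $\ul$, such that
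\begin{equation}\label{main}
\|2^\cN B_\ul\,u\|\le C_0\prod_{j=1}^r\big(C_0\,g\,\ell_j^{-\beta}\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Choose $g_0$ so that $C_0g_0\sum_\ell\ell^{-\beta}<1$. Then
$\sum_\ul\|2^\cN B_\ul u\|<\infty$. For $v\in\cD$, Eqs.~\eqref{vee} and
\eqref{relax} and Lemma~\ref{lem-wave} give
\[
\|Y_mv\|\le C\|2^\cN v\|,\qquad
\lim_{m\to\infty}U^{-m}Y_mv=\Om_c^+P_cv+c_g\Om_d^+v_d .
\]
We apply \eqref{renewal} to $u$, multiply by $U^{-n}$, and let $n\to\infty$.
By dominated convergence,
\begin{equation}
u=\sum_\ul U^{-|\ul|}\Big\{\Om_c^+P_cB_\ul u+c_g\,\Om_d^+(B_\ul u)_d\Big\}.
\end{equation}
The subspace $\Ran\Om_c^+\oplus\Ran\Om_d^+$ is closed and invariant under
$U^{-1}$, so it contains $u$. Replacing $f$ by $sf$ and differentiating at
$s=0$, we see that it contains all vectors $\vphi\otimes a^*(f)^n\Om$. These
span a dense set, which proves the first equality in \eqref{AC}. Complex
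conjugation commutes with $H_0$ and $w$, turns $G$ into another coupling
function obeying Hypothesis~\ref{H2}, and reverses time. This gives the
second equality.

Now let $\Psi=\Om_c^+\psi+\Om_d^+\xi$ with $\xi\in\cD_f$. By \eqref{geom}, as
$t\to\infty$,
\[
T_\cT F_Re^{-it\tH_g}\Psi
=e^{-it\tH_0}T_\cT\psi+\xi_t\vee T_\cT F_R\gs+o(1).
\]
Hence \eqref{pyth} yields
\[
\lim_{t\to\infty}\|T_\cT F_Re^{-itH_g}\Psi\|^2
=\|T_\cT\psi\|^2+\|\xi\|^2\,\|T_\cT F_R\gs\|^2 .
\]
This identity extends by continuity to all $\xi\in\cF$, and thus to all
$\Psi\in\cH$. Letting $R\to\infty$ proves \eqref{Q}.
\end{proof}

\section{Reduction Formula and Photoelectric Effect}\label{sec-III}

In this section the constants may depend on $f_1,\dots,f_N$, but not on
$\tau$, $t$, or $\cT$. Let $t\ge0$. We put $\psi_\emptyset(t):=\gs$ and, for
$|I|=n\ge1$,
\begin{equation}\label{psiI}
\psi_I(t):=\sum_{(j_1,\dots,j_n)}\ \int\limits_{-\tau<t_1<\dots<t_n<t}\!\!\!
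e^{-i(t-t_n)\tH_g}V_{j_n}(t_n)\cdots e^{-i(t_2-t_1)\tH_g}V_{j_1}(t_1)\gs\;d^nt ,
\end{equation}
summed over the orderings of $I$. For finite $\tau$ we move the creation
operators in $e^{-i(t+\tau)\tH_g}A(-\tau)\gs$ to the left by the pull-through
formula \eqref{pull2}. This gives the reduction formula
\begin{equation}\label{LSZ}
e^{-it\tH_g}\Psi_\tau=\sum_I(-ig)^{|I|}A_{I^c}(t)\,\psi_I(t).
\end{equation}
It also holds for $\tau=\infty$, by dominated convergence and the bounds on
the integrands obtained in the next proof.

Let $\psi_I^0(t)\in\cH_{el}$ be defined by \eqref{psiI} with $\hH$ and
$\vphi_0$ in place of $\tH_g$ and $\gs$. We set
$\Delta_I(t):=\psi_I(t)-\psi_I^0(t)\otimes\Om$.

\begin{lemma}\label{lem-Delta}
Assume Hypothesis~\ref{H1}. For all $I\ne\emptyset$ and all
$I'\subseteq\{1,\dots,N\}$,
\[
\|P_\Om\Delta_I(t)\|\le Cg^2,\qquad \|A_{I'}(t)\Delta_I(t)\|\le Cg .
\]
\end{lemma}

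\begin{proof}
By a \emph{chain} we mean a finite product $\cL$ of contractions on
$\cH_{el}$ and propagators $e^{-is\tH_g}$ with $s\ge0$. For $v\in\cH$ let
\[
|v|_g:=g\|v\|+\sup_\cL\|P_\Om\cL v\| .
\]
This is a norm, and $|\cL v|_g\le|v|_g\le2\|v\|$ for every chain $\cL$.

Consider a one-photon vector of the form
\begin{equation}\label{onephoton}
v=\int m(G(k))\otimes e^{-s\om(k)}a^*(k)\Om\;d^3k ,
\end{equation}
where $s\ge0$ and $m:\fB_1\to\cH_{el}$ is bounded and linear. By
Lemma~\ref{lem-corr}, $\|v\|^2\le\|m\|^2h(2s)$, with $h$ as in \eqref{h}. In
$P_\Om\cL v$ we move the creation operator to the left by \eqref{pull2}.
Since $P_\Om a^*(k)=0$, only the absorption term remains, and
Lemma~\ref{lem-corr} bounds it by $g\|m\|\int_0^\infty h(s+iy)\,dy$. Thus
\begin{equation}\label{onebound}
|v|_g\le Cg\,\|m\|\,(1+s)^{-1-\alpha/2}.
\end{equation}
The right side is integrable in $s$, so the expansion \eqref{gsexp} of the
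ground state implies
\begin{equation}\label{step0}
|\gs-\Phi_0|_g\le Cg^2 .
\end{equation}
We claim that, uniformly in $s\ge0$,
\begin{equation}\label{step1}
\big|e^{-is\tH_g}(\vphi\otimes\Om)-(e^{-is\hH}\vphi)\otimes\Om\big|_g
\le Cg^2\|w\vphi\| .
\end{equation}
For $\vphi=\vphi_0$ the difference equals $(e^{-is\tH_g}-1)(\Phi_0-\gs)$, and
\eqref{step0} applies. For $\vphi=P_c\vphi$ it equals
\[
-ig\int_0^se^{-i(s-y)\tH_g}\,W\big(e^{-iy\hH}\vphi\otimes\Om\big)\,dy .
\]
The vector $W(e^{-iy\hH}\vphi\otimes\Om)$ has the form \eqref{onephoton} with
exponent zero and $m(X)=Xe^{-iy\hH}\vphi$. By \eqref{disp},
$\|m\|\le C(1+y)^{-\beta}\|w\vphi\|$. Now \eqref{step1} follows from
\eqref{onebound}.

In the integrand of \eqref{psiI} we first replace $\gs$ by $\Phi_0$. We then
replace the propagators by those of $\hH$, one at a time, from right to left.
Each propagator stands directly to the left of some $V_j$. So \eqref{step0}
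and \eqref{step1} bound the total error in $|\cdot|_g$ by
$Cg^2\prod_l\|wV_{j_l}(t_l)\|$. By \eqref{Vdecay},
$|\Delta_I(t)|_g\le Cg^2$. This proves the first estimate, and the second one
for $I'=\emptyset$.

For general $I'$, normal ordering of $A_{I'}(t)^*A_{I'}(t)$ gives
\[
\|A_{I'}(t)v\|\le C\sum_{I''\subseteq I'}\|A_{I''}(t)^*v\| .
\]
If $I''\ne\emptyset$, then $A_{I''}(t)^*\Delta_I(t)=A_{I''}(t)^*\psi_I(t)$.
We move the annihilation operators to the right through the integrand of
\eqref{psiI}, using \eqref{pull1}. Each of them either reaches $\gs$ or is
replaced by an insertion $-igV_j(y)^*$, integrated over $y$. A term with an
insertion gains a factor $Cg$, by \eqref{Vdecay}. The term without insertions
gains the same factor, by \eqref{sectors}. Hence the integrand is bounded by
$Cg\prod_l\|V_{j_l}(t_l)\|$, which completes the proof.
\end{proof}

For $1\le n\le N$ we define
\[
\Sigma_n(t):=\sum_{|I|\ge n}(-ig)^{|I|}A_{I^c}(t)\psi_I(t),\qquad
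\Sigma_n^0(t):=\sum_{|I|=n}\psi_I^0(t)\otimes A_{I^c}(t)\Om .
\]
The vector $\Sigma_n^0(t)$ is bounded and has exactly $N-n$ photons. By
\eqref{theta},
\begin{equation}\label{Sigma0}
\lim_{t\to\infty}e^{it\tH_0}P_c\Sigma_n^0(t)=\Theta_n^\tau .
\end{equation}

\begin{lemma}\label{lem-Sigma}
Assume Hypothesis~\ref{H1}. Then
$\Sigma_n(t)=(-ig)^n\Sigma_n^0(t)+\mathrm{Rem}_n(t)$, where
\begin{equation}\label{rem}
\|\mathrm{Rem}_n(t)\|\le Cg^{n+1},\qquad
\|\one_{\{\cN=N-n\}}\mathrm{Rem}_n(t)\|\le Cg^{n+2}.
\end{equation}
\end{lemma}

\begin{proof}
The remainder consists of three kinds of terms, which we estimate by
Lemma~\ref{lem-Delta}. The terms $g^nA_{I^c}(t)\Delta_I(t)$ with $|I|=n$ are
$\cO(g^{n+1})$. Their component with $N-n$ photons is
$g^nA_{I^c}(t)P_\Om\Delta_I(t)=\cO(g^{n+2})$. The terms
$g^{|I|}\psi^0_I(t)\otimes A_{I^c}(t)\Om$ with $|I|>n$ are $\cO(g^{n+1})$ and
have fewer than $N-n$ photons. The terms $g^{|I|}A_{I^c}(t)\Delta_I(t)$ with
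$|I|>n$ are $\cO(g^{n+2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
By \eqref{LSZ}, $e^{-it\tH_g}\Psi_\tau=A(t)\gs+\Sigma_1(t)$. By \eqref{geom},
the first term does not contribute to $\Qinf_\cT$ or $\Qsup_\cT$. Since
$T_\cT F_R$ commutes with $\cN$, Lemma~\ref{lem-Sigma} gives
\[
\|T_\cT F_R\Sigma_1(t)\|^2=g^2\|T_\cT F_R\Sigma_1^0(t)\|^2+\cO(g^4),
\]
uniformly in $t$ and $R$. Finally,
$\|T_\cT F_R\Sigma_1^0(t)\|^2\to q_1^\tau(\cT)$ as $t\to\infty$, by
\eqref{Sigma0} and \eqref{geom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Let $\tau=\infty$. By \eqref{Vdecay}, the limit
$\chi_I:=\lim_{t\to\infty}e^{it\tH_g}\psi_I(t)$ exists. A shift of all
integration variables shows that $e^{-is\tH_g}\chi_I$ is obtained from
$\chi_I$ by replacing each $V_j(\cdot)$ by $V_j(\cdot+s)$. The function $V_j$
is entire, and two radial integrations by parts give
\[
\|V_j(\zeta)\|\le C(1+|\zeta|)^{-2}e^{\Lambda_j|\rIm\zeta|}.
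\]
Hence $s\mapsto\la\chi_I|e^{-is\tH_g}\chi_I\ra$ extends to an entire function
bounded by $C\exp(|\rIm s|\sum_{j\in I}\Lambda_j)$. By the Paley--Wiener
theorem, $\chi_I$ lies in the spectral subspace
$\{\tH_g\le\sum_{j\in I}\Lambda_j\}$. By the intertwining relation,
$(\Om_c^+)^*\chi_I$ lies in the subspace
$\{p^2+H_f+|E_0|\le\sum_{j\in I}\Lambda_j\}$. Since spheres have measure
zero, \eqref{threshold} implies
\begin{equation}\label{vanish}
T_\cT(\Om_c^+)^*\chi_I=0\qquad\text{for }|I|<n .
\end{equation}

We multiply \eqref{LSZ} by $T_\cT e^{it\tH_0}P_c$, take the scalar product
with a vector $v$ having finitely many photons, and let $t\to\infty$. The
operators $e^{it\tH_0}P_ce^{-it\tH_g}$ converge weakly to $(\Om_c^+)^*$, and
$e^{it\tH_0}A_{I^c}(t)=A_{I^c}e^{it\tH_0}$. So the term with index $I$ tends
to
\[
(-ig)^{|I|}\,\la A_{I^c}^*v\,|\,T_\cT(\Om_c^+)^*\chi_I\ra ,
\]
which vanishes for $|I|<n$ by \eqref{vanish}. For $n=N+1$ we conclude that
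$T_\cT(\Om_c^+)^*\Psi_\infty=0$. For $n\le N$, Lemma~\ref{lem-Sigma} and
\eqref{Sigma0} give
\[
T_\cT(\Om_c^+)^*\Psi_\infty=(-ig)^n\,T_\cT\Theta_n^\infty+\mathrm{Rem},
\]
where $\mathrm{Rem}$, being a weak limit, still obeys both bounds in
\eqref{rem}. The vector $\Theta_n^\infty$ has exactly $N-n$ photons. Taking
the squared norm and using \eqref{Q}, we obtain \eqref{nlaw}.
\end{proof}

\section{Technical Estimates}\label{sec-IV}

The aim of this section is Theorem~\ref{thm-main}. The first two lemmas were
also used above. We start with the decay of the field correlations in complex
time.

\begin{lemma}\label{lem-corr}
Let $\sG$ be a regular function with values in a Banach space $\fX$. There is
a constant $C$, depending only on $\alpha$ and on a bound for $J(\sG)$, such
that the function
\begin{equation}\label{h}
h(z):=C\,(1+\rRe z)^{-\alpha}(1+|z|)^{-2},\qquad \rRe z\ge0,
\end{equation}
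has the following property. For every bounded real-multilinear form
$b:\fX^{2p}\to\CC$,
\begin{equation}\label{corr}
\Big|\int b\big(\sG(k_1),\sG(k_1),\dots,\sG(k_p),\sG(k_p)\big)
\prod_{j=1}^pe^{-z_j\om(k_j)}\,d^3k_j\Big|\le\|b\|\prod_{j=1}^ph(z_j).
\end{equation}
\end{lemma}

\begin{proof}
We may integrate over one variable at a time, so let $p=1$ and $\|b\|=1$. For
$|z|\le1$ the claim holds because $\sG$ is square integrable. For a unit
vector $e$, put $\rho_e(r):=r^2b(\sG(re),\sG(re))$. By \eqref{regular},
$|\rho_e^{(m)}(r)|\le Cr^{1+\alpha-m}$ for $r\le1$, and $\rho_e^{(m)}(r)$ is
integrable over $[1,\infty)\times S^2$, for $m\le2$. We can therefore
integrate by parts twice in $r$ without boundary terms. The left side of
\eqref{corr} is then at most
\[
|z|^{-2}\int_{S^2}\int_0^\infty e^{-r\rRe z}|\rho_e''(r)|\,dr\,de
\le C|z|^{-2}\Big(\int_0^1e^{-r\rRe z}r^{\alpha-1}dr+e^{-\rRe z}\Big),
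\]
and the last bracket is bounded by $C(1+\rRe z)^{-\alpha}$.
\end{proof}

By taking scalar products, \eqref{corr} extends to forms with values in a
Hilbert space. The choice $\fX=\fB_1\oplus\CC$ and $\sG=(G,f_j)$ gives
\eqref{Vdecay}.

Let $\Gamma$ be a simple polygonal path from $0$ to $z\in\CC$ along which the
real part does not decrease. For points $\zeta_1,\dots,\zeta_n$ met in this
order along $\Gamma$, and bounded operators $X_1,\dots,X_n$ on $\cH_{el}$, we
define
\begin{equation}\label{UGamma}
\cU_\Gamma[\zeta;X]:=e^{-\zeta_1\tH_g}X_1e^{-(\zeta_2-\zeta_1)\tH_g}X_2\cdots
X_ne^{-(z-\zeta_n)\tH_g}.
\end{equation}
We extend this definition symmetrically in the pairs $(\zeta_j,X_j)$, which
we call \emph{insertions}. Since $\tH_g\ge0$, all exponentials in
\eqref{UGamma} are contractions.

\begin{lemma}\label{lem-pull}
Suppose that $\int(1+\om^{-1})\|G\|^2d^3k<\infty$. Then
$\cU=\cU_\Gamma[\zeta;X]$ maps $\cD$ continuously into itself. On $\cD$,
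after integration against square integrable functions of $k$,
\begin{align}
a(k)\,\cU&=e^{-z\om(k)}\,\cU\,a(k)
-g\int_\Gamma e^{-\eta\om(k)}\,\cU_\Gamma[\zeta,\eta;X,G(k)]\,d\eta,
\label{pull1}\\
\cU\,a^*(k)&=e^{-z\om(k)}a^*(k)\,\cU
-g\int_\Gamma e^{-(z-\eta)\om(k)}\,\cU_\Gamma[\zeta,\eta;X,G(k)^*]\,d\eta.
\label{pull2}
\end{align}
Moreover, for $\vphi\in\cH_{el}$,
\begin{multline}\label{expand}
\cU(\vphi\otimes\Om)=\sum_{p\ge0}\frac{(-g)^p}{p!}\int_{\Gamma^p}d^p\eta
\int d^{3p}k\;
\la\Om|\,\cU_\Gamma[\zeta,\eta;X,G(k_1),\dots,G(k_p)](\vphi\otimes\Om)\\
\otimes\prod_{j=1}^pe^{-\eta_j\om(k_j)}a^*(k_j)\,\Om .
\end{multline}
\end{lemma}

\begin{proof}
On the $n$-photon sector, the $m$-th term of the Dyson series of
$e^{-z\tH_g}$ has norm at most $C_z^{m+1}\sqrt{(n+m)!/n!}\,/m!$, and it
creates at most $m$ photons. Since $(n+m)!\le2^{n+m}n!\,m!$, the series
converges on $\cD$ in each of the norms $\|\lambda^\cN\cdot\|$. This proves
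the first claim. We commute $a(k)$ and $a^*(k)$ through the series term by
term, using
\[
[a(k),W]=G(k),\qquad [W,a^*(k)]=G(k)^*,\qquad
a(k)e^{-zH_0}=e^{-z\om(k)}e^{-zH_0}a(k)
\]
and the adjoint of the last relation. Resummation gives \eqref{pull1} and
\eqref{pull2}. To obtain \eqref{expand}, compute
$\la\Om|a(k_1)\cdots a(k_p)\,\cU(\vphi\otimes\Om)$ by \eqref{pull1}.
\end{proof}

For the rest of this section we assume Hypothesis~\ref{H2}. The free
evolution does not preserve the domain of $w$, so we measure the localization
of the electron by
\[
\|\vphi\|_-:=\sup_{|s|\le1}\|w^{-1}e^{isH_{el}}\vphi\|,\qquad
\|\vphi\|_+:=\sup\big\{|\la\vphi'|\vphi\ra|:\ \|\vphi'\|_-\le1\big\}\in[0,\infty].
\]
Then $\|\vphi\|_-\le\|\vphi\|\le\|\vphi\|_+$, and
$\|e^{-isH_{el}}\vphi\|_+\le\|w\vphi\|$ for $|s|\le1$. By \eqref{disp},
$\|e^{itH_{el}}P_cw^{-1}\vphi\|_-\le C(1+|t|)^{-\beta}\|\vphi\|$. Duality
then gives
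\begin{equation}\label{disp2}
\|e^{-it\tH_{el}}P_c\vphi\|_-\le C(1+|t|)^{-\beta}\|\vphi\|_+ .
\end{equation}
As $\|\cdot\|_+$ is a supremum of scalar products, the triangle inequality
for integrals and the estimate \eqref{corr} hold for this norm as well.

\begin{lemma}\label{lem-loc}
Let $t:=\rRe z\ge0$ and $|\rIm z|\le1$. Then, for $\psi\in\dom w\subset\cH$,
\begin{equation}\label{loc1}
\|\la\Om|e^{-z\tH_g}\psi\|_+
\le C\big(\|e^{-t\tH_g/2}\psi\|+e^{-ct}\|w\psi\|\big)\le 2C\|w\psi\| .
\end{equation}
Furthermore, for $\vphi\in\cH_{el}$ and $n\ge1$ insertions, with $C$
independent of $n$,
\begin{align}
\|\la\Om|\,\cU_{[0,i]}[\zeta;X](\vphi\otimes\Om)\|_+
&\le C\|\vphi\|_-\prod_{j=1}^n\|wX_jw\|,\label{loc2}\\
\|\la\Om|(U-U_0)(\vphi\otimes\Om)\|_+&\le Cg\|\vphi\|_- .\label{loc3}
\end{align}
\end{lemma}

\begin{proof}
Duhamel's formula along the segment $[0,z]$ reads
\begin{equation}\label{duhamel}
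\la\Om|e^{-z\tH_g}=e^{-z\tH_{el}}\la\Om|
-g\int_0^ze^{-\zeta\tH_{el}}\la\Om|We^{-(z-\zeta)\tH_g}\,d\zeta .
\end{equation}
Here $\|w\la\Om|Ww\|^2\le\int\|wG(k)w\|^2d^3k<\infty$. The explicit heat
kernel shows that $\|we^{s\Delta}w^{-1}\|\le C(1+s)^{\gamma/2}$. Since
$E_0\le e_0<0$, it follows that
\[
\|e^{-\zeta\tH_{el}}P_c\vphi\|_+\le Ce^{-2c\rRe\zeta}\|w\vphi\|,
\qquad\zeta\in[0,z].
\]
We apply $P_c$ to \eqref{duhamel} and use $|z|\le1+t$. The first half of the
segment contributes at most $C\|e^{-t\tH_g/2}\psi\|$. The second half and the
free term contribute at most $Ce^{-ct}\|w\psi\|$. The component along
$\vphi_0$ is bounded by $\|e^{-t\tH_g}\psi\|$, because $\|\vphi_0\|_+=1$.
This proves \eqref{loc1}.

By duality, \eqref{loc1} implies
$\|w^{-1}e^{-z\tH_g}(\vphi\otimes\Om)\|\le C\|\vphi\|_-$. We use this bound
for the last exponential in \eqref{UGamma} and \eqref{loc1} for the first,
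and we obtain \eqref{loc2}. The same bound in \eqref{duhamel}, with $z=i$,
gives \eqref{loc3}.
\end{proof}

Next we introduce a class of vectors that records the complex time elapsed
since each photon was emitted. Let $f$ be as in Theorem~\ref{thm-main}. Let
$\fX:=\fB_2\oplus\CC$, with the maximum norm, and $\sG:=(G,f)$. An element of
$\fX$ used as an insertion acts by its first component. Since $J(f)\le1$, the
function $h$ of Lemma~\ref{lem-corr} can be chosen independently of $f$.

For a bounded $p$-linear map $m:\fX^p\to\cH_{el}$ and points $z_1,\dots,z_p$
with $\rRe z_j\ge0$, let
\[
[m;z]:=\int m\big(\sG(k_1),\dots,\sG(k_p)\big)\otimes
\prod_{j=1}^pe^{-z_j\om(k_j)}a^*(k_j)\,\Om\;d^{3p}k .
\]
We write $\|m\|_\pm$ for the norm of $m$ when $\cH_{el}$ carries
$\|\cdot\|_\pm$. Let $M\ge0$, and let $\nu$ be a finite positive measure on
$\{\rRe z\ge0\}$. We denote by $\cC(M,\nu)$ the set of vectors
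\begin{equation}\label{class}
v=\sum_{p\ge0}\frac1{p!}\int[m_p(z);z]\;d\nu^{\otimes p}(z)
\qquad\text{with}\qquad\|m_p(z)\|_+\le M ,
\end{equation}
where $m_p$ is measurable in $z$. We may and do assume that $m_p$ is
symmetric under simultaneous permutations of the points $z_j$ and of its
arguments. Since $\|[m;z]\|\le C^p\sqrt{p!}\,\|m\|_+$, all series below
converge absolutely in $\cD$.

We write $S_t\nu$ for the translate of $\nu$ by $it$, and $\arc[a,b]$ for arc
length on the segment $[a,b]$. Finally, let
\[
\cE(\nu):=\iint h(\bar z+z')\,d\nu(z)\,d\nu(z'),\qquad
\kappa(\nu):=\int\!\!\int_0^1h(z+is)\,ds\,d\nu(z).
\]

\begin{lemma}\label{lem-class}
Let $v\in\cC(M,\nu)$ and $v'\in\cC(M',\nu')$.
\begin{itemize}
\item[(i)] If $\nu\le\nu''$ and $\nu'\le\nu''$, then
$v+v'\in\cC(M+M',\nu'')$. Also, $e^{-itH_f}v\in\cC(M,S_t\nu)$.
\item[(ii)] If $\|m_{p,q}(z,z')\|_+\le M$, then
\[
\sum_{p,q}\frac1{p!\,q!}\iint[m_{p,q}(z,z');z,z']\,
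d\nu^{\otimes p}(z)\,d\nu'^{\otimes q}(z')\ \in\ \cC(M,\nu+\nu').
\]
The same holds for three measures. In particular,
$v_d\vee v'\in\cC(MM',\nu+\nu')$.
\item[(iii)] $\|2^\cN v\|\le Me^{2\cE(\nu)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), multiply the kernels by the Radon--Nikodym densities, which are at
most one. The statement on $e^{-itH_f}$ is immediate.

For (ii), let $\vartheta:=d\nu/d(\nu+\nu')$. With respect to $\nu+\nu'$, the
kernel of order $n$ is a sum over subsets $I\subseteq\{1,\dots,n\}$ of the
kernels $m_{|I|,n-|I|}$, with weights
$\prod_{j\in I}\vartheta(z_j)\prod_{j\notin I}(1-\vartheta(z_j))$. These
weights add up to one. The argument for three measures is the same.

For (iii), the commutation relations express the squared norm of the
$p$-photon component of $v$ as $(p!)^{-2}$ times a sum over $p!$ pairings. By
\eqref{corr}, each pairing contributes at most $M^2\cE(\nu)^p$. Hence
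$\|2^\cN v\|^2\le M^2\sum_p4^p\cE(\nu)^p/p!$.
\end{proof}

The photons emitted by $B_\ell$ will be described by the measure
\begin{equation}\label{nuell}
\begin{split}
\nu_\ell:={}&\arc[0,i]+\arc[i,\ell-1+i]
+\Big(\frac{\ell}{\ell-z}\Big)^{\beta}\arc[0,\ell-1]\\
&+\ell^\beta\big(\arc[\ell-1,\ell]+\arc[\ell-1,\ell-1+i]\big).
\end{split}
\end{equation}

\begin{lemma}\label{lem-step}
Let $v\in\cC(M,\nu)$, $\ell\ge1$, and $\kappa:=\kappa(S_{\ell-1}\nu)$. Then
\[
B_\ell v\in\cC\big(Cg\,(\ell^{-\beta}+\kappa)\,e^\kappa M,\
S_\ell\nu+\nu_\ell\big),
\]
with $C$ independent of $\ell$, $M$, $\nu$, and $f$.
\end{lemma}

\begin{proof}
Let $\tilde v:=e^{-i(\ell-1)H_f}v\in\cC(M,S_{\ell-1}\nu)$. We split
$B_\ell v=v^{(1)}+v^{(2)}+v^{(3)}$, where
\begin{align*}
v^{(1)}&:=(U-U_0)\,e^{-i(\ell-1)\tH_{el}}P_c\tilde v,\\
v^{(2)}&:=U(\tilde v_d\vee\Phi_{\ell-1})
-(e^{-iH_f}\tilde v_d)\vee U\Phi_{\ell-1},\\
v^{(3)}&:=(e^{-iH_f}\tilde v_d)\vee(U\Phi_{\ell-1}-\Phi_\ell).
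\end{align*}

\emph{Step 1: the action of $U$.} We move the creation operators of $[m;z]$
through $U$ by \eqref{pull2}, and then apply \eqref{expand}. If $I$ denotes
the set of absorbed photons and $n$ the number of emitted ones, the result is
\begin{equation}\label{Uaction}
U[m;z]=\sum_{I}\sum_{n\ge0}\frac{(-g)^{|I|+n}}{n!}
\int_{[0,i]^{I}}d\eta\int_{[0,i]^n}d\zeta\;
\big[m';(z_j+i)_{j\notin I},\zeta\big].
\end{equation}
Here, with $X_j:=\sG(k_j)$ for $j\in I$,
\begin{multline*}
m'\big((X_j)_{j\notin I},X'\big):=
\int\la\Om|\,\cU_{[0,i]}\big[\eta,\zeta;(G(k_j)^*)_{j\in I},X'\big]
\big(m(X)\otimes\Om\big)\\
\times\prod_{j\in I}e^{-(z_j+i-\eta_j)\om(k_j)}\,d^3k_j .
\end{multline*}
If $|I|+n\ge1$, then \eqref{loc2} and \eqref{corr} give
\begin{equation}\label{mprime}
g^{|I|+n}\|m'\|_+\le Cg\,\|m\|_-\prod_{j\in I}h(z_j+i-\eta_j).
\end{equation}
We insert \eqref{Uaction} into a series of the form \eqref{class}. The terms
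with $p$ transmitted, $q$ absorbed, and $n$ emitted photons then carry the
weight $\binom{p+q}{q}/((p+q)!\,n!)=1/(p!\,q!\,n!)$. By \eqref{mprime},
integrating $z_j$ over a measure $\mu$ and $\eta_j$ over $[0,i]$ costs a
factor $\kappa(\mu)$ for each absorbed photon.

\emph{Step 2: the vector $v^{(1)}$.} By \eqref{disp2}, the kernels of
$e^{-i(\ell-1)\tH_{el}}P_c\tilde v$ satisfy $\|m\|_-\le C\ell^{-\beta}M$.
Subtracting $U_0[m;z]$ from \eqref{Uaction} changes only the term with
$I=\emptyset$ and $n=0$. By \eqref{loc3}, this term then obeys the bound
\eqref{mprime} too. We sum over $q$ and use Lemma~\ref{lem-class}~(ii). This
yields
\[
v^{(1)}\in\cC\big(Cg\,\ell^{-\beta}e^\kappa M,\ S_\ell\nu+\arc[0,i]\big).
\]

\emph{Step 3: the vector $v^{(2)}$.} By \eqref{expand} and \eqref{loc1},
$\Phi_{\ell-1}\in\cC(C,\arc[0,\ell-1])$. Moreover,
$\kappa':=\kappa(\arc[0,\ell-1])$ is bounded uniformly in $\ell$. We apply
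Step~1 to the product of the series for $\tilde v_d$ and $\Phi_{\ell-1}$. Let
$q$ and $q'$ be the numbers of absorbed photons that come from the first and
from the second factor. The terms with $q=0$ add up to
$(e^{-iH_f}\tilde v_d)\vee U\Phi_{\ell-1}$. For the others,
\[
\sum_{q\ge1}\sum_{q'\ge0}\frac{\kappa^q\,\kappa'^{\,q'}}{q!\,q'!}
\le C\kappa e^\kappa .
\]
Hence Lemma~\ref{lem-class}~(ii) gives
\[
v^{(2)}\in\cC\big(Cg\,\kappa e^\kappa M,\
S_\ell\nu+\arc[i,\ell-1+i]+\arc[0,i]\big).
\]

\emph{Step 4: the vector $v^{(3)}$.} We claim that
\begin{equation}\label{cluster}
U\Phi_{\ell-1}-\Phi_\ell\in\cC(Cg\,\ell^{-\beta},\nu_\ell).
\end{equation}
For $s\ge0$ let
\[
\Xi_s:=U\Phi_s-\Phi_{s+1}=\int_{s+i}^{s+1}e^{-z\tH_g}\tH_g\Phi_0\,dz .
\]
We have $\|w\tH_g\Phi_0\|\le|e_0-E_0|+g\|wW\Phi_0\|\le Cg$. So \eqref{decay}
and \eqref{loc1} imply
\begin{equation}\label{Xi}
\|\Xi_s\|+\|\la\Om|\Xi_s\|_+\le Cg(1+s)^{-\beta}.
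\end{equation}
We expand $U\Phi_{\ell-1}$ by \eqref{expand} along the path
$[0,\ell-1]\cup[\ell-1,\ell-1+i]$, and $\Phi_\ell$ along $[0,\ell]$. The term
$p=0$ of the difference is $\la\Om|\Xi_{\ell-1}$, which is covered by
\eqref{Xi}. For $p\ge1$ we must divide the kernel by the density of
$\nu_\ell^{\otimes p}$ with respect to arc length. On both paths the density
of $\nu_\ell$ is at least one. There are two cases.

Suppose that one of the points $\eta_j$ lies outside $[0,\ell-1]$. By
\eqref{loc1} the kernel is bounded by $Cg^p$, and the density is at least
$\ell^\beta$.

Otherwise we may assume that $0\le\eta_1\le\dots\le\eta_p\le\ell-1$. The
difference of the two kernels is then
\[
(-g)^p\,\la\Om|e^{-\eta_1\tH_g}X_1e^{-(\eta_2-\eta_1)\tH_g}\cdots
X_p\,\Xi_{\ell-1-\eta_p}.
\]
By \eqref{loc1} and \eqref{Xi} it is bounded by
$Cg^{p+1}(\ell-\eta_p)^{-\beta}$, and the density is at least
$\ell^\beta(\ell-\eta_p)^{-\beta}$.

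In both cases the quotient is at most $Cg\,\ell^{-\beta}$, which proves
\eqref{cluster}. By Lemma~\ref{lem-class}~(ii),
$v^{(3)}\in\cC(Cg\,\ell^{-\beta}M,\,S_\ell\nu+\nu_\ell)$. We add the three
contributions by Lemma~\ref{lem-class}~(i).
\end{proof}

It remains to iterate this lemma. The measure $\nu_\ell$ extends a distance
$\ell$ in the direction of imaginary time, but it is produced only after a
real waiting time $\ell$. For this reason the interaction of $r$ such
measures grows only linearly in $r$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $t_j:=\ell_1+\dots+\ell_j$ and $\nu^{(j)}:=\nu_{\ell_j}$ for
$1\le j\le r$. To include the initial state, put $\ell_0:=1$, $t_0:=0$,
$t_{-1}:=-1$, and $\nu^{(0)}:=\delta_0$. We have $u\in\cC(1,\delta_0)$, with
$m_p$ equal to $\vphi$ times the product of the second components of its
arguments. Let
\[
\mu_j:=\sum_{l=0}^jS_{t_j-t_l}\nu^{(l)},\qquad
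\kappa_j:=\kappa(S_{\ell_j-1}\mu_{j-1}).
\]
We apply Lemma~\ref{lem-step} $r$ times and then Lemma~\ref{lem-class}~(iii).
Since $(\ell^{-\beta}+\kappa)e^\kappa\le\ell^{-\beta}\exp(2\ell^\beta\kappa)$,
we obtain
\[
\|2^\cN B_\ul u\|\le\exp\Big(2\cE(\mu_r)+2\sum_{j=1}^r\ell_j^\beta\kappa_j\Big)
\prod_{j=1}^r\big(Cg\,\ell_j^{-\beta}\big).
\]
It therefore suffices to show that
\begin{equation}\label{linear}
\cE(\mu_r)\le C(r+1),\qquad\sum_{j=1}^r\ell_j^\beta\kappa_j\le Cr .
\end{equation}

The measure $\nu^{(j)}$ is supported in the strip $0\le\rIm z\le1$. Since
$\beta>1$, its total mass is at most $C\ell_j^\beta$. For $1+s\le\ell_j/2$,
the mass of $\{\rRe z\le s\}$ is at most $C(1+s)$. Thus
\[
\nu^{(j)}\{\rRe z\le s\}\le C\min\{1+s,\ell_j\}^\beta\qquad(s\ge0).
\]
By the layer cake representation, every nonincreasing function $\phi\ge0$
satisfies
\begin{equation}\label{layer}
\int\phi(1+\rRe z)\,d\nu^{(j)}(z)\le C\int_0^{\ell_j}\phi(s)\,(1+s)^\eps\,ds .
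\end{equation}

We use \eqref{layer} in both variables of $\cE(\mu_r)$. As $2\eps<\alpha$,
Eq.~\eqref{h} gives
\[
\cE(\mu_r)\le C\sum_{j,l=0}^r\int_0^{\ell_j}\!ds\int_0^{\ell_l}\!ds'\,
\frac{(1+s)^{2\eps-\alpha}}{(1+s+s'+|t_j-t_l|)^2}\,.
\]
Substitute $y=t_l-s'$. Then $s'+|t_j-t_l|\ge|y-t_j|$, and $y$ runs over the
intervals $[t_{l-1},t_l]$, which do not overlap. For each $j$, the sum over
$l$ is therefore at most
\[
\int_0^\infty ds\int_\RR dy\,\frac{(1+s)^{2\eps-\alpha}}{(1+s+|y|)^2}
=2\int_0^\infty(1+s)^{2\eps-\alpha-1}ds<\infty .
\]
This is the first bound in \eqref{linear}.

In the same way, \eqref{layer} gives
\[
\kappa_j\le C\sum_{l<j}\int_0^\infty
\frac{(1+s)^{\eps-\alpha}}{(1+s+t_j-t_l)^2}\,ds .
\]
We now sum over $j$ at fixed $l$. Since $\ell_j=t_j-t_{j-1}\le t_j-t_l$,
\[
\sum_{j>l}\frac{\ell_j^{1+\eps}}{(1+s+t_j-t_l)^2}
\le\sum_{j>l}\frac{t_j-t_{j-1}}{(1+s+t_j-t_l)^{2-\eps}}
\le\int_0^\infty\frac{dy}{(1+s+y)^{2-\eps}}\le C(1+s)^{\eps-1}.
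\]
Each of the $r$ values of $l$ thus contributes at most
$C\int_0^\infty(1+s)^{2\eps-\alpha-1}ds$. This proves the second bound in
\eqref{linear}, and hence the theorem.
\end{proof}

\appendix
\section{Approach to the Ground State in Imaginary Time}\label{sec-A}

Of the results above, this appendix uses only Lemma~\ref{lem-pull}. Recall
that $\Phi_t=e^{-t\tH_g}\Phi_0$. By the spectral theorem, $\Phi_t$ converges
to the projection $\Phi_\infty$ of $\Phi_0$ onto $\ker\tH_g$.

\begin{theorem}\label{thm-A}
Assume Hypothesis~\ref{H1}. Then $0\le e_0-E_0\le Cg^2$ and
\begin{gather}
\|\Phi_t-\Phi_\infty\|\le Cg(1+t)^{-\eps},\qquad
\|\tH_g\Phi_t\|\le Cg(1+t)^{-\beta},\label{decay}\\
\|\one_{\{\cN=p\}}\Phi_t\|\le(Cg)^p/\sqrt{p!}\qquad(0\le t\le\infty).
\label{sectors}
\end{gather}
In particular, $\Phi_\infty=c_g\gs$ with $c_g=1-\cO(g)$, and \eqref{relax}
holds. Moreover,
\begin{equation}\label{gsexp}
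\gs=\Phi_0-g\int_0^\infty\!ds\int\la\Om|e^{-s\tH_g}G(k)\gs\otimes
e^{-s\om(k)}a^*(k)\Om\;d^3k+\cO(g^2).
\end{equation}
\end{theorem}

\begin{proof}
Completing the square gives
\begin{equation}\label{square}
H_f+gW\ge-g^2\int\om^{-1}\|G\|^2d^3k .
\end{equation}
Together with the trial state $\Phi_0$, this proves the bounds on $E_0$. It
follows that $\|\tH_g\Phi_0\|\le Cg$.

Let $0<\sigma\le\sigma_0:=\min\{1,|e_0|\}$. Let $\cH_\sigma\subset\cH$ be the
subspace without photons of energy below $\sigma$. Let $H_\sigma$ be the
Hamiltonian on $\cH_\sigma$ with coupling function $\one_{\{\om\ge\sigma\}}G$.
Put $E_\sigma:=\inf\sigma(H_\sigma)$ and $\tH_\sigma:=H_\sigma-E_\sigma$. We
have $E_0\le E_\sigma\le e_0$. By \eqref{square} for the soft modes and by
\eqref{regular},
\begin{equation}\label{soft}
E_\sigma-E_0\le Cg^2\sigma^{1+\alpha},\qquad
\|(H_g-H_\sigma)\psi\|\le Cg\,\sigma^{1+\alpha/2}\|\psi\|
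\quad(\psi\in\dom H_\sigma).
\end{equation}

We show that $\Pi:=\one_{[0,\sigma/2]}(\tH_\sigma)$ has rank one. Let
$\psi\in\Ran\Pi$ be normalized. Formula \eqref{pull1} holds for $\tH_\sigma$.
As an identity of square integrable functions of $k$, it extends by closure
to $\dom\cN^{1/2}$, and $\cN^{1/2}\Pi$ is bounded. Therefore, for
$\om(k)\ge\sigma$,
\[
a(k)\psi=e^{-t\om(k)}e^{-t\tH_\sigma}a(k)e^{t\tH_\sigma}\psi
-g\int_0^te^{-s\om(k)}e^{-s\tH_\sigma}G(k)e^{s\tH_\sigma}\psi\,ds .
\]
Since $\|e^{s\tH_\sigma}\psi\|\le e^{s\sigma/2}$, the first term tends to zero
as $t\to\infty$, and $\|a(k)\psi\|\le2g\|G(k)\|/\om(k)$. Hence
$\|(1-P_\Om)\psi\|^2\le Cg^2$. By \eqref{square},
\[
|e_0|\,\|P_c\psi\|^2\le\la\psi|(H_{el}-e_0)\psi\ra\le\sigma/2+Cg^2 .
\]
So $|\la\Phi_0|\psi\ra|^2\ge\frac12-Cg^2>0$ for every unit vector
$\psi\in\Ran\Pi$, and $\Pi$ has rank one.

It follows that $\tH_\sigma\Pi=0$. Also,
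$\|(1-\Pi)\Phi_0\|\le2\sigma^{-1}\|\tH_\sigma\Phi_0\|\le Cg/\sigma$. We compare
$\Phi_t$ with $e^{-t(H_\sigma-E_0)}\Phi_0$ by Duhamel's formula and use
\eqref{soft}. This gives
\[
\|\Phi_t-\Pi\Phi_0\|\le Cg\big(t\,\sigma^{1+\alpha/2}
+\sigma^{-1}e^{-t\sigma/2}\big).
\]
For $T\ge1$ choose $\sigma:=\sigma_0T^{-\beta/(1+\alpha/2)}$. Since
$\beta<1+\alpha/2$, we obtain $\|\Phi_{2T}-\Phi_T\|\le CgT^{-\eps}$.
Summation over dyadic times, together with $\|\Phi_t-\Phi_0\|\le Cgt$, proves
the first bound in \eqref{decay}. For $t\ge1$ the second follows from
$\tH_g\Phi_t=\tH_ge^{-t\tH_g/2}(\Phi_{t/2}-\Phi_\infty)$. For $t\le1$ it
follows from $\|\tH_g\Phi_0\|\le Cg$.

By \eqref{expand},
\[
\|\la\Om|a(k_1)\cdots a(k_p)\Phi_t\|\le\prod_{j=1}^p\frac{g\|G(k_j)\|}{\om(k_j)},
\]
which implies \eqref{sectors}.

It remains to prove \eqref{gsexp}. We apply \eqref{pull1} to
$\gs=e^{-t\tH_g}\gs$ and let $t\to\infty$. This identifies the integral term
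in \eqref{gsexp} as the one-photon component of $\gs$. The components with at
least two photons are $\cO(g^2)$ by \eqref{sectors}. For the vacuum
component, we have
$\la\Phi_0|\gs\ra=1-\frac12\|\gs-\Phi_0\|^2=1-\cO(g^2)$. The eigenvalue
equation gives
\[
P_c\la\Om|\gs=-g(-\Delta-E_0)^{-1}P_c\la\Om|W\gs=\cO(g^2),
\]
because $\la\Om|W$ acts only on the one-photon component.
\end{proof}

\section{An Example with Nonvanishing Multiphoton Coefficients}\label{sec-B}

Let $\vphi\in L^2(\RR^3)\subset\cH_{el}$ be a Gaussian, and let
\[
G(k):=e^{-k^2}\,|\vphi+\vphi_0\ra\la\vphi| .
\]
This coupling satisfies Hypothesis~\ref{H2}. Given $n\ge1$, choose $0<a<b$
with $(n-1)b<|e_0|<na$. Let $N=n$ and $f_1=\dots=f_n=f$, where $f\ge0$ is
smooth, nonzero, and supported in $a\le|k|\le b$. Then \eqref{threshold}
holds with $\cT=\RR^3$.

The function $s\mapsto\la\vphi|e^{-is\hH}\vphi\ra$ is integrable. For
$\lambda<|E_0|$,
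\[
\int_0^\infty e^{is\lambda}\la\vphi|e^{-is\hH}\vphi\ra\,ds=-i\,D(\lambda),
\qquad D(\lambda):=\la\vphi|(-\Delta-E_0-\lambda)^{-1}\vphi\ra>0 .
\]
We write $\lambda_j:=\om(k_1)+\dots+\om(k_j)$ and carry out the time
integrals in \eqref{theta}. The Fourier transform of
$\theta^\infty_{\{1,\dots,n\}}$ is
\[
2\pi\,n!\,(-i)^{n-1}\,\hat\vphi(p)\int\delta(p^2-E_0-\lambda_n)
\prod_{j=1}^{n-1}D(\lambda_j)\prod_{j=1}^ne^{-k_j^2}f(k_j)\,d^3k_j .
\]
The integrand is nonnegative. On its support, and uniformly for small $g$,
the factors $D(\lambda_j)$ are bounded below by a positive constant, and
$E_0+\lambda_n$ stays in a compact subset of $(0,\infty)$. Hence
$q_n^\infty(\RR^3)\ge c>0$. By Theorem~\ref{thm-3}, the total transported
charge is of order exactly $g^{2n}$.

For $n=2$ we also have $q_1^\infty(\RR^3)=0$, because $b<|E_0|$. So the error
$\cO(g^4)$ in Theorem~\ref{thm-1} is attained.

\end{document}
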